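\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Se}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Res}{Res}

\title[The Semi-Infinite Weil Complex]{The Cohomology Algebra of the
Semi-Infinite Weil Complex via a Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1991, Feigin-Frenkel found the dimensions of the cohomology groups
of the semi-infinite Weil complex of the Virasoro algebra, using
bosonization and Feigin-Fuchs modules. Starting from their answer,
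Linshaw described the Lian-Zuckerman dot product and bracket on this
cohomology. We obtain the dimensions and both operations by a short
argument which uses no representation theory. Once the field $\ga$ is
inverted, the leading term of the differential is a Koszul
differential, and the poles introduced in this way split off as a
direct summand. One clause of Linshaw's theorem is false as stated,
and we correct it: the cohomology in degree zero is the module of
functions on a line, not the adjoint module.
\end{abstract}

\maketitle

\section{Introduction}
Semi-infinite cohomology \cite{F}\cite{FGZ} attaches a cochain
complex, the BRST complex, to each conformal vertex algebra of central
charge 26. Lian-Zuckerman \cite{LZ} showed that its cohomology carries
a graded commutative {\it dot product} and a compatible {\it bracket}.
For the $\be\ga$-ghost system $\Se$ of weights $(2,-1)$, this complex
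is the semi-infinite Weil complex of the Virasoro algebra. The known
description of $H^*(\Se)$ comes in two stages. First, Feigin-Frenkel
\cite{FF1}\cite{FF2} computed its graded dimension from the
bosonization of \cite{FMS} and the structure theory of Feigin-Fuchs
modules. Taking this as input, Linshaw \cite{L} wrote down two
cocycles $x,y$ and proved by an induction on Wick products that the
classes $x^k,yx^k$ are non-zero, hence a basis.

We replace both stages by one argument. It inverts $\ga$, filters by
the power of $\ga$, and finds the cohomology of the localized complex
from a Koszul complex. In conformal weight zero there is at most one
monomial with a pole in each bidegree. Each of these is the polar part
of a cocycle, because the coefficient $\frac32$ occurring in $x$ is not
an integer. The cohomology of the original complex can then be read
off. We assume only the general facts about $Q$ and the two operations
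which are recalled in Sections 3 and 4. In particular, the theorem of
Feigin-Frenkel is reproved along the way.

Several ingredients have earlier sources. The cocycles $x,y$ are those
of \cite{L}. Up to sign, they already occur in the work of Llatas-Roy
\cite{LR} on topological gravity, as does a bosonized form of our
cocycle $\theta$. Localization of a $\be\ga$-ghost system is familiar
from \cite{MSV}, and is implicit in \cite{FMS}. Filtering a BRST
complex so that its leading differential is of Koszul type is a
standard method for Fock modules; see \cite{FGZ}\cite{BMP}. Our
contribution is the choice of filtration and the splitting of the polar
part.

Sections 2--4 fix notation for the ghost systems, the differential, and
the two operations. The proof occupies Section 5, and gives the
following result.

\begin{thm}\label{main}
Under the dot product, $H^*(\Se)$ is the polynomial algebra on an even
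class $x\in H^0(\Se)$ and an odd class $y\in H^1(\Se)$. For $n,m\ge0$,
\begin{equation}\label{brackets}
\begin{gathered}
\{x^n,x^m\}=0,\qquad \{yx^n,x^m\}=-m\,x^{n+m},\\
\{yx^n,yx^m\}=(n-m)\,yx^{n+m}.
\end{gathered}
\end{equation}
Thus, as a Lie superalgebra, $H^*(\Se)$ is the semi-direct product
$Vir_+\ltimes\C[x]$. Here $Vir_+$ is the span of the Virasoro
generators $L_n$ with $n\ge0$, and $L_n$ acts on the odd abelian ideal
$\C[x]$ by $-x^{n+1}\frac{d}{dx}$.
\end{thm}

This is Theorem 1.1 of \cite{L} with one necessary change. There the
ideal is said to be the adjoint module of $Vir_+$. That assertion is
false, since the class $1$ is central for the bracket; we disprove it
in Remark \ref{correction}.

\section{Vertex Algebras}
We refer to \cite{K} for vertex algebras and free fields. The vertex
operator of a state $a$ is written $a(z)=\sum_n a(n)z^{-n-1}$, and
$\partial$ is the translation operator. Commutators are graded. A
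zeroth mode $a(0)$ commutes with $\partial$, vanishes if $a$ is a total
derivative, and satisfies $[a(0),a'(n)]=(a(0)a')(n)$.

\subsection{The ghost systems}
Let $\Se$ and $\cE$ be the $\be\ga$- and $bc$-ghost systems, with
$\be(z)\ga(w)\sim(z-w)^{-1}$ and $b(z)c(w)\sim(z-w)^{-1}$. We work in
the state space
$$\W=\cE\otimes\Se=\Lambda[b_n,c_n]_{n\ge0}\otimes
\C[\be_n,\ga_n]_{n\ge0},$$
where the variable $a_n$ stands for $\partial^na/n!$. Until Corollary
\ref{dot}, juxtaposition of states means their product in this
supercommutative ring. The operator $\partial$ is the derivation
$a_n\mapsto(n+1)a_{n+1}$, and its kernel is $\C$. Writing
$\partial_{a_n}$ for the left partial derivative, the generating fields
are
\begin{equation}\label{fields}
\begin{aligned}
\be(z)&=\sum_{n\ge0}(\be_nz^n+\partial_{\ga_n}z^{-n-1}),&
\ga(z)&=\sum_{n\ge0}(\ga_nz^n-\partial_{\be_n}z^{-n-1}),\\
b(z)&=\sum_{n\ge0}(b_nz^n+\partial_{c_n}z^{-n-1}),&
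c(z)&=\sum_{n\ge0}(c_nz^n+\partial_{b_n}z^{-n-1}).
\end{aligned}
\end{equation}
The vertex operator of a monomial is the normally ordered product of
the corresponding fields: one expands the product and moves all partial
derivatives to the right, with the usual signs.

We use the conformal weight, the $bc$-ghost number $i$, and the
$\be\ga$-ghost number $j$, given by
$$\begin{array}{c|cccc}
 & b_n & c_n & \be_n & \ga_n\\ \hline
\text{weight} & n+2 & n-1 & n+2 & n-1\\
i & -1 & 1 & 0 & 0\\
j & 0 & 0 & -1 & 1
\end{array}$$
We call $(i,j)$ the {\it bidegree}. The weight is the eigenvalue of
$L_0=L(1)$, where
$$L=L^{\Se}+L^{\cE},\qquad L^{\Se}=\be_1\ga_0+2\be_0\ga_1,\qquad
L^{\cE}=-b_1c_0-2b_0c_1.$$
The Virasoro elements $L^{\Se}$ and $L^{\cE}$ have central charges $26$
and $-26$.

\subsection{Inverting $\ga$}
The formulas \eqref{fields} make sense on $\tW=\W[\ga_0^{-1}]$, so the
modes of all vertex operators of $\W$ act on $\tW$. Every polynomial
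identity among these modes remains true there. Indeed, if $T$ is a
polynomial in the modes and $\mu$ is a monomial, then the coefficients
of $\ga_0^{-p}\,T(\ga_0^p\mu)$ are polynomials in $p$. If they vanish
for $p\ge0$, they vanish for all $p\in\ZZ$.

\section{BRST cohomology}
The BRST differential $Q$ is the zeroth mode of
$c_0L^{\Se}+b_0c_0c_1$. This current differs from the one in \cite{L}
by a total derivative, which does not affect $Q$. Subtracting the total
derivative $\partial(c_0\be_0\ga_0)$ as well, we get
\begin{equation}\label{Q}
Q=\Res_z:\!\big(c\,\partial\ga-\partial c\,\ga\big)\be
+c\,\partial c\,b\!:(z).
\end{equation}
It preserves weight and has bidegree $(1,0)$. Since $L^{\Se}$ has
central charge 26, we have the standard identities \cite{FGZ}\cite{LZ}
\begin{equation}\label{Qb}
Q^2=0,\qquad [Q,b(z)]=L(z).
\end{equation}
The complex $(\W,Q)$ is the {\it semi-infinite Weil complex}, and
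$H^*(\Se)$ is its cohomology. Let $C\subset\W$ and $\tC\subset\tW$ be
the subcomplexes of weight zero. Since $[Q,b(1)]=L_0$, the other weight
spaces of $\W$ are acyclic, so $H^*(\Se)=H^*(C)$.

\section{Algebraic Structure of $H^*(\Se)$}
For cocycles $f,g$, the dot product and the bracket are defined by
$$f\cdot g=f(-1)g,\qquad \{f,g\}=(-1)^{|f|}\big(b(0)f\big)(0)\,g,$$
where $|f|$ is the $bc$-ghost number. The following theorem holds for
the BRST cohomology of every conformal vertex algebra of central charge
26.

\begin{thm}[Lian-Zuckerman \cite{LZ}]\label{LZ}
Both operations descend to cohomology. There the dot product is
associative and graded commutative. The bracket has degree $-1$, is a
Lie superbracket for the grading $|f|-1$, and satisfies
\begin{align}
\{f,g\}&=-(-1)^{(|f|-1)(|g|-1)}\{g,f\},\label{skew}\\
\{f,g\cdot h\}&=\{f,g\}\cdot h+(-1)^{(|f|-1)|g|}\,g\cdot\{f,h\}.
\label{leibniz}
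\end{align}
\end{thm}

\section{The Cohomology of the Semi-infinite Weil Complex}
Define $x,y\in C$ and $u,\theta\in\tC$ by
\begin{align*}
x&=\be_0\ga_0^2-b_0c_0\ga_0+\tfrac32\ga_1,& u&=c_0\ga_0^{-1},\\
y&=c_0\be_0\ga_0+\tfrac32c_1,& \theta&=u\ga_1-c_1.
\end{align*}
Let $X=x(-1)$, the coefficient of $z^0$ in
\begin{equation}\label{X}
x(z)=\ :\!\be\ga^2-bc\ga\!:(z)+\tfrac32\,\partial\ga(z).
\end{equation}
This operator has bidegree $(0,1)$ and preserves both $C$ and $\tC$.

\begin{lem}\label{cocycles}
The elements $x,y,u,\theta,u\theta$ are cocycles, $X$ commutes with
$Q$, and
\begin{equation}\label{Xu}
Xu=y+\tfrac12\theta.
\end{equation}
\end{lem}

\begin{proof}
On the subalgebra generated by $\ga_0^{-1}$ and the $\ga_n,c_n$, only
the terms of \eqref{Q} with a single derivative $\partial_{\ga_n}$ or
$\partial_{c_n}$ act non-trivially. So $Q$ is an odd derivation of this
subalgebra, with
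$$Qc_0=c_0c_1,\qquad Q\ga_0=c_0\ga_1-c_1\ga_0=\ga_0\theta.$$
Hence $Qu=u(c_1+\theta)=u^2\ga_1=0$, and
$\ga_0Q\theta=Q^2\ga_0-\ga_0\theta^2=0$. It follows that
$Q(u\theta)=0$ too.

The terms of $L(-1)$ whose only derivative is $\partial_{\ga_0}$ add up
to $(-\ga_2+4\ga_2)\partial_{\ga_0}$, so $L(-1)\ga_0=L\ga_0+3\ga_2$. By
\eqref{Qb},
\begin{align*}
Q(b_0\ga_0)&=L\ga_0+3\ga_2-b_0(c_0\ga_1-c_1\ga_0)\\
&=\be_1\ga_0^2+2\be_0\ga_0\ga_1
-b_1c_0\ga_0-b_0c_1\ga_0-b_0c_0\ga_1+3\ga_2=\partial x.
\end{align*}
Thus $\partial Qx=0$. As $Qx$ is odd, $Qx=0$, and so
$[Q,X]=(Qx)(-1)=0$.

On functions of $\ga_0$ and $c_0$ alone, \eqref{X} shows that $X$ acts
as
$$x+2\ga_0\ga_1\partial_{\ga_0}+(c_1\ga_0+c_0\ga_1)\partial_{c_0}.$$
Therefore $Xu=c_0\be_0\ga_0+(\frac32-2+1)u\ga_1+c_1$, which is
\eqref{Xu}. This identity also shows that $Qy=0$.
\end{proof}

\begin{lem}\label{koszul}
The cocycles $X^kw$, for $k\ge0$ and $w\in\{1,\theta,u,u\theta\}$,
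represent a basis of $H^*(\tC)$.
\end{lem}

\begin{proof}
Define the {\it order} of a monomial to be its exponent of $\ga_0$, and
the {\it leading term} of an element to be its component of highest
order. In \eqref{Q}, the variable $\ga_0$ occurs only in the
undifferentiated factor $\ga(z)$. Hence $Q$ raises order by at most
one. The part which raises it is $-\ga_0\Res_z\partial c(z)\be(z)$ with
the term containing $\partial_{\ga_0}$ omitted, namely
$$\delta=\ga_0\Big(\sum_{n\ge0}(n+1)\be_{n+1}\partial_{b_n}
-\sum_{n\ge1}(n+1)c_{n+1}\partial_{\ga_n}\Big).$$
Since $\ga_0$ is invertible, this is a Koszul differential, which pairs
$b_n$ with $\be_{n+1}$ for $n\ge0$, and $\ga_n$ with $c_{n+1}$ for
$n\ge1$. Explicitly, the anticommutator of $\delta$ with the
weight-preserving derivation
$$\ga_0^{-1}\Big(\sum_{n\ge0}\frac{b_n\partial_{\be_{n+1}}}{n+1}
-\sum_{n\ge1}\frac{\ga_n\partial_{c_{n+1}}}{n+1}\Big)$$
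multiplies each monomial by its total degree in the paired variables.
So $H^*(\tC,\delta)$ has a basis consisting of the weight zero
monomials in the unpaired variables $\ga_0^{\pm1},\be_0,c_0,c_1$. With
$t=\be_0\ga_0^2$, these are
\begin{equation}\label{lead}
t^k,\qquad t^kc_1,\qquad t^ku,\qquad t^kuc_1\qquad(k\ge0).
\end{equation}

By \eqref{X}, $X$ is multiplication by $t$, which has order two, plus
terms raising order by at most one. The leading terms of
$1,\theta,u,u\theta$ are $1,-c_1,u,-uc_1$. Hence, up to sign, the
leading terms of the cocycles $X^kw$ are exactly the monomials
\eqref{lead}.

Let $P$ be the span of the $X^kw$, and filter $P\subset\tC$ by order
minus $bc$-ghost number. The associated graded differential on $\tC$ is
$\delta$, and we have just shown that the inclusion of $P$ is a
quasi-isomorphism on associated graded complexes. It remains to see
that the filtration is finite for each fixed $j$. The variables
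$b_n,c_n,\be_n,\ga_n$ contribute $n+2,\ n-1,\ n+1,\ n$, respectively,
to the sum of weight and $j$. This contribution is positive except for
$\ga_0$, whose exponent is determined by the weight zero condition, and
for the odd variables $c_0,c_1$. So $\tC$ is finite-dimensional for
each $j$, and $P\to\tC$ is a quasi-isomorphism.
\end{proof}

\begin{lem}\label{poles}
Let $P''$ be the span of the cocycles $X^ku$ and $X^k(u\theta)$, for
$k\ge0$. Then $\tC=C\oplus P''$ as complexes.
\end{lem}

\begin{proof}
Consider a monomial $\ga_0^p\mu$ of weight zero, with $p<0$ and $\mu$
free of $\ga_0$. Then $\mu$ has weight $p$. The only variable of
negative weight available to $\mu$ is $c_0$, which is odd and has
weight $-1$. So $p=-1$, and $\mu$ is $c_0$ times a monomial in the
weight zero variables $\ga_1,c_1$. Thus $\tC/C$ has the basis
$$u\ga_1^k,\qquad uc_1\ga_1^k\qquad(k\ge0),$$
whose elements have distinct bidegrees. Since $X$ has bidegree $(0,1)$,
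it acts on $\tC/C$ by sending each basis vector $e$ to
$\lambda_e\ga_1e$ for some scalar $\lambda_e$. By \eqref{fields} and
\eqref{X}, the operator $X-\frac32\ga_1$ takes monomials to integral
combinations of monomials. Hence $\lambda_e\in\frac32+\ZZ$, and in
particular $\lambda_e\ne0$.

As $u\theta=-uc_1$, the elements $X^ku$ and $X^k(u\theta)$ therefore
map to a basis of $\tC/C$. This gives the direct sum decomposition, and
$P''$ is a subcomplex because it consists of cocycles.
\end{proof}

\begin{thm}\label{basis}
The cocycles $X^k1$ and $X^ky$, for $k\ge0$, represent a basis of
$H^*(\Se)$. In particular, $H^*(\Se)$ is one-dimensional in the
bidegrees $(0,j)$ and $(1,j)$ with $j\ge0$, and is zero in all other
bidegrees.
\end{thm}

\begin{proof}
By Lemma \ref{koszul}, $H^*(\tC)$ is a free $\C[X]$-module on
$1,\theta,u,u\theta$. By \eqref{Xu}, we may replace $\theta$ by $y$ in
this basis. By Lemma \ref{poles}, $H^*(C)\cong H^*(\tC)/P''$, and this
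quotient is free on $1$ and $y$.
\end{proof}

From now on, $x$ and $y$ denote cohomology classes, and juxtaposition
denotes the dot product. The next two corollaries make up Theorem
\ref{main}.

\begin{cor}\label{dot}
Under the dot product, $H^*(\Se)=\C[x]\otimes\Lambda[y]$.
\end{cor}

\begin{proof}
By definition, $X$ induces multiplication by $x$. So Theorem
\ref{basis} says that the classes $x^k$ and $x^ky$ form a basis. The
product is associative and graded commutative by Theorem \ref{LZ}.
\end{proof}

\begin{cor}\label{lie}
The bracket is given by \eqref{brackets}. The map $yx^n\mapsto L_n$,
$x^m\mapsto x^m$ is an isomorphism of Lie superalgebras from $H^*(\Se)$
to $Vir_+\ltimes\C[x]$.
\end{cor}

\begin{proof}
We have $\{x^n,x^m\}\in H^{-1}(\Se)=0$. Next, $b(0)=\partial_{c_0}$
sends the cocycle $y$ to $\be_0\ga_0$, whose zeroth mode is
$\sum_n(\ga_n\partial_{\ga_n}-\be_n\partial_{\be_n})$. Hence
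$\{y,f\}=-jf$ whenever $f$ has $\be\ga$-ghost number $j$. By
\eqref{skew} and \eqref{leibniz},
\begin{align*}
\{yx^n,x^m\}&=-\{x^m,yx^n\}=-\{x^m,y\}x^n=-m\,x^{n+m},\\
\{yx^n,yx^m\}&=\{yx^n,y\}x^m+y\{yx^n,x^m\}=(n-m)\,yx^{n+m}.
\end{align*}
These are the relations of $Vir_+\ltimes\C[x]$.
\end{proof}

\begin{rem}\label{correction}
Formula {\rm(5.9)} of \cite{L} has $n-m$ in place of $-m$ in
$\{yx^n,x^m\}$. This is the source of the adjoint module in Theorem
{\rm1.1} and Corollary {\rm5.7} there. The formula fails for $m=0$ and
$n>0$, since every zeroth mode kills the vacuum and so $\{f,1\}=0$ for
all $f$.

No other choice of isomorphism can rescue the statement. The class $1$
is a non-zero central element of $H^*(\Se)$, whereas the semi-direct
product of $Vir_+$ with its adjoint module has zero center. Indeed, an
element of the latter which commutes with $L_0$ is a linear combination
of the two copies of $L_0$, and such a combination commutes with $L_1$
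only if it is zero.
\end{rem}

\end{document}
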